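# An elementary proof of the fractional derivative description of the Bloch space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno, Peláez and de la Rosa proved that the fractional derivative induced by a radial weight describes the Bloch space exactly when the weight is two-sided doubling. We give a short, self-contained proof, including the little Bloch statements. Sufficiency follows from one first-order difference, the Cauchy–Schwarz inequality and Parseval's identity. For necessity, both doubling conditions follow from testing the single function $\log\frac1{1-z}$.

## 1. Introduction

A *radial weight* is a nonnegative function $\mu\in L^1[0,1)$ whose tail $\widehat\mu(r)=\int_r^1\mu(s)\,ds$ is positive for all $0\le r<1$. Its moments are $\mu_x=\int_0^1s^x\mu(s)\,ds$. For $f(z)=\sum_{n\ge0}a_nz^n$ analytic in the unit disc $\mathbb D$, put

$$
D^\mu f(z)=\sum_{n\ge0}\frac{a_n}{\mu_{2n+1}}z^n,
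$$

$$
\|f\|_{\mathcal B}=|f(0)|+\sup_{z\in\mathbb D}(1-|z|)|f'(z)|,
\qquad
\|f\|_{\mathcal B^\mu}=\sup_{z\in\mathbb D}\widehat\mu(|z|)\,|D^\mu f(z)|.
$$

These norms define the Bloch space $\mathcal B$ and the space $\mathcal B^\mu$. The subspaces $\mathcal B_0$ and $\mathcal B_0^\mu$ consist of the functions for which the expression under the supremum tends to $0$ as $|z|\to1$.

We write $\mu\in\mathcal D$ if there are constants $C_0,L>1$ and $0<q<1$ such that, for all $0\le r<1$,

$$
\widehat\mu(r)\le C_0\,\widehat\mu\Big(\frac{1+r}2\Big), \tag{D}
$$

$$
\widehat\mu\Big(1-\frac{1-r}L\Big)\le q\,\widehat\mu(r). \tag{R}
$$

These are the doubling and reverse doubling conditions, which define the classes $\widehat{\mathcal D}$ and $\check{\mathcal D}$ respectively.

**Theorem.** *Let $\mu$ be a radial weight.*

**(a)** *Every analytic $f$ satisfies $\|f\|_{\mathcal B}\le5\|f\|_{\mathcal B^\mu}$. Moreover, $\mathcal B_0^\mu\subset\mathcal B_0$.*

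**(b)** *The following are equivalent:*

- (i) *$\mu\in\mathcal D$;*
- (ii) *$\mathcal B$ is continuously embedded in $\mathcal B^\mu$;*
- (iii) *$\mathcal B=\mathcal B^\mu$, with equivalent norms;*
- (iv) *$\mathcal B_0$ is continuously embedded in $\mathcal B_0^\mu$;*
- (v) *$\mathcal B_0=\mathcal B_0^\mu$, with equivalent norms;*
- (vi) *the function $\ell(z)=\log\frac1{1-z}$ belongs to $\mathcal B^\mu$.*

### Previous work

Apart from (vi) and the explicit constant, this theorem is due to Moreno, Peláez and de la Rosa [5, Theorems 2 and 3]. Their proof has three parts.

- Part (a) uses the duality $(A^1)^*\simeq\mathcal B$ and a Littlewood–Paley formula.
- Sufficiency of (i) uses the surjectivity of the Bergman projection $L^\infty\to\mathcal B$, together with kernel estimates obtained from smooth Cesàro polynomials.
- Necessity of (D) comes from testing monomials. Necessity of (R) requires a coefficient multiplier of $\mathcal B$, a second smooth decomposition, and results of Peláez and Rättyä [7] on weighted Bergman projections and classes of weights.

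Kernel estimates of this kind go back to [6]. Pennanen, Rättyä, Wang and Wu [8] recently obtained them more directly from a pointwise bound, which they prove with higher-order differences and Faà di Bruno's formula. Li and Wang [3] give another proof of that bound. These results simplify the kernel estimate used for sufficiency.

Perälä, Rättyä and Wang proved a two-weight description of $\mathcal B$ that assumes doubling conditions from the outset (see the statement in [2, Section 2]). Moreno [4] extended the theorem to spaces of positive smoothness, citing [5] for the Bloch case.

### What is new

The contribution is the proof, which uses none of the results just described. There are two main simplifications.

1. The required kernel estimate follows from a *first* difference of the coefficients, however large the doubling constant is. No smooth decomposition or pointwise bound for the weighted kernel is needed.
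2. Necessity reduces to one inequality, (10) below, which contains both (D) and (R). This removes the multiplier and projection arguments. It also gives criterion (vi), which I have not found in the literature.

Several ingredients are known, and are proved again here. The moment identity behind part (a) is used in [5]. Integral representations like ours appear in [1, 4, 9]. The elementary consequences of (D) and (R) in Section 4 are standard (see [5, 7]). Differences of reciprocal moments are also used in [8]. Inequality (3) is the classical device behind the Carlson–Beurling inequality.

## 2. Elementary facts

Both $\widehat\mu$ and $x\mapsto\mu_x$ are nonincreasing, and $\widehat\mu(r)\to0$ as $r\to1$. For $x>0$ and $0\le r<1$,

$$
r^x\widehat\mu(r)\le\mu_x=x\int_0^1s^{x-1}\widehat\mu(s)\,ds. \tag{1}
$$

The inequality comes from restricting the integral defining $\mu_x$ to $[r,1)$, and the equality is Fubini's theorem. In particular $\mu_{2n+1}^{1/n}\to1$, so $D^\mu f$ is analytic in $\mathbb D$.

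Write $M_1(t,F)$ for the mean and $M_\infty(t,F)$ for the maximum of $|F|$ on the circle $|w|=t$. Let $F=\sum F_nw^n$ and $G=\sum G_nw^n$ be analytic in $\mathbb D$, and let $|z|=r<1$. The mean over $\theta$ of $F(se^{i\theta})G(sze^{-i\theta})$ is $\sum F_nG_ns^{2n}z^n$. Integrating against a nonnegative $v\in L^1(0,1)$ gives

$$
\Big|\sum_{n\ge0}F_nG_nz^n\int_0^1s^{2n}v(s)\,ds\Big|
\le\int_0^1M_\infty(s,F)\,M_1(sr,G)\,v(s)\,ds. \tag{2}
$$

Termwise integration is valid because $\sum|F_nG_n|r^n<\infty$.

By Parseval's identity, the mean of $|1-w|^{-2}$ on $|w|=t$ equals $(1-t^2)^{-1}$, which is at most $(1-t)^{-1}$. Hence, if $(1-w)G(w)=\sum c_nw^n$, Cauchy–Schwarz and Parseval give

$$
M_1(t,G)\le\Big(\frac1{1-t}\sum_{n\ge0}|c_n|^2t^{2n}\Big)^{1/2}
\le\frac1{1-t}\,\sup_{n\ge0}|c_n|t^{n/2}. \tag{3}
$$

## 3. Proof of part (a)

Let $f\in\mathcal B^\mu$. Apply (2) with

$$
F=D^\mu f,\qquad v=\widehat\mu,\qquad
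G(w)=\sum_{n\ge0}n(2n+1)w^n=\frac{w(3+w)}{(1-w)^3}.
$$

By (1), $\int_0^1s^{2n}\widehat\mu(s)\,ds=\mu_{2n+1}/(2n+1)$, so the left side of (2) is $|zf'(z)|$. On $|w|=t$ we have $|G(w)|\le4t(1-t)^{-1}|1-w|^{-2}$, and so $M_1(t,G)\le4t(1-t)^{-2}$. Thus, for $0<|z|=r<1$,

$$
(1-r)|f'(z)|\le4\int_0^1\widehat\mu(s)M_\infty(s,D^\mu f)\,\frac{1-r}{(1-sr)^2}\,ds. \tag{4}
$$

The last factor has integral $1$ over $0<s<1$. Since also $|f(0)|=\mu_1|D^\mu f(0)|\le\widehat\mu(0)|D^\mu f(0)|$, we obtain $\|f\|_{\mathcal B}\le5\|f\|_{\mathcal B^\mu}$.

For fixed $a<1$, the contribution of $[0,a]$ to (4) tends to $0$ as $r\to1$. The rest is at most $4\sup_{s\ge a}\widehat\mu(s)M_\infty(s,D^\mu f)$. Letting $a\to1$ shows that $\mathcal B_0^\mu\subset\mathcal B_0$. ∎

## 4. Sufficiency: (i) implies (ii) and (iv)

Assume $\mu\in\mathcal D$. In this section $C$ denotes constants depending only on $\mu$. For $f\in\mathcal B$, apply (2) with $F=f'$, $v(s)=2s(1-s^2)$, and $G$ equal to

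$$
K(w)=\sum_{n\ge0}\frac{n+2}{\mu_{2n+3}}\,w^n.
$$

Since $\int_0^1s^{2n}v(s)\,ds=\frac1{(n+1)(n+2)}$, the sum in (2) is $\sum_{n\ge0}a_{n+1}z^n/\mu_{2n+3}$. Multiplying by $r=|z|$ and using $v(s)\le4(1-s)$, we get

$$
|D^\mu f(z)|\le\frac{|f(0)|}{\mu_1}
+4r\int_0^1(1-s)M_\infty(s,f')\,M_1(sr,K)\,ds. \tag{5}
$$

**Doubling bounds the kernel.** Since $(1+s^2)/2\ge s$, condition (D) gives $\widehat\mu(s^2)\le C_0\widehat\mu(s)$. Substituting $s^2$ for $s$ in the integral in (1) therefore yields

$$
\mu_x\le C_0\,\mu_{2x},\qquad x>0.
$$

Write $(1-w)K(w)=\sum c_nw^n$. Then $c_0=2/\mu_3$, and for $n\ge1$,

$$
c_n=\frac{n+2}{\mu_{2n+3}}-\frac{n+1}{\mu_{2n+1}}
=\frac1{\mu_{2n+3}}\Big(1+\frac{(n+1)(\mu_{2n+1}-\mu_{2n+3})}{\mu_{2n+1}}\Big).
$$

From $(n+1)s^n(1-s)\le1-s^{n+1}\le1$ we get $(n+1)(s^{2n+1}-s^{2n+3})\le2s^{n+1}$. Hence

$$
0\le(n+1)(\mu_{2n+1}-\mu_{2n+3})\le2\mu_{n+1}\le2C_0\,\mu_{2n+1},
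$$

so $0<c_n\le(1+2C_0)/\mu_{2n+3}$. On the other hand, (1) gives, for $n\ge1$,

$$
t^{n/2}\widehat\mu(t)\le\mu_{n/2}\le C_0^4\,\mu_{8n}\le C_0^4\,\mu_{2n+3}.
$$

Thus $c_nt^{n/2}\le C/\widehat\mu(t)$ for $n\ge1$. The same holds for $n=0$, because $\widehat\mu$ is bounded. By (3),

$$
M_1(t,K)\le\frac{C}{(1-t)\widehat\mu(t)},\qquad0\le t<1. \tag{6}
$$

**Reverse doubling bounds its integral.** Split $[0,r]$ into the intervals on which $L^j\le\frac{1-t}{1-r}<L^{j+1}$, for $j\ge0$. On the $j$th interval, iterating (R) gives $\widehat\mu(r)\le q^j\widehat\mu(t)$, and the integral of $dt/(1-t)$ is at most $\log L$. Therefore (6) gives

$$
r\int_0^1M_1(sr,K)\,ds=\int_0^rM_1(t,K)\,dt
\le\frac{C\log L}{(1-q)\,\widehat\mu(r)}. \tag{7}
$$

Together, (5) and (7) give $\|f\|_{\mathcal B^\mu}\le C\|f\|_{\mathcal B}$, which is (ii).

For fixed $a<1$, the contribution of $[0,a]$ to (5) stays bounded as $r\to1$, while $\widehat\mu(r)\to0$. Applying (7) to the rest gives

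$$
\limsup_{|z|\to1}\widehat\mu(|z|)|D^\mu f(z)|\le C\sup_{s\ge a}(1-s)M_\infty(s,f').
$$

If $f\in\mathcal B_0$, the right side tends to $0$ as $a\to1$. This proves (iv). ∎

## 5. Necessity: (vi) implies (i)

Let $A=\|\ell\|_{\mathcal B^\mu}<\infty$, so that

$$
\widehat\mu(s)\sum_{n\ge1}\frac{s^n}{n\,\mu_{2n+1}}\le A,\qquad0\le s<1.
$$

Given integers $k\ge1$ and $j\ge3$, keep only the terms with $2k\le n<jk$. For these, $s^n\ge s^{jk}$ and $\mu_{2n+1}\le\mu_{4k}$, and the sum of $1/n$ is at least $\log(j/2)$. Hence

$$
s^{jk}\,\widehat\mu(s)\le\frac{A}{\log(j/2)}\,\mu_{4k}. \tag{8}
$$

We now replace the moment on the right by a tail. Fix $0\le r<1$ and split the integral in (1) at $r$. Using (8) with $j=3$ on $[0,r]$, together with $\log(3/2)>2/5$, we find

$$
\mu_{4k}\le4k\int_0^rs^{k-1}\,s^{3k}\widehat\mu(s)\,ds+\widehat\mu(r)
\le10A\,r^k\mu_{4k}+\widehat\mu(r). \tag{9}
$$

Fix $b\ge1$, depending only on $A$, with $10Ae^{-b}\le\frac12$. Take $k=\lceil b/(1-r)\rceil$, so that $b\le k(1-r)\le2b$. Then $r^k\le e^{-b}$, and (9) gives $\mu_{4k}\le2\widehat\mu(r)$.

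Insert this in (8), and use $1/s\le e^{2(1-s)}$ for $\frac12\le s<1$. We obtain

$$
\boxed{\;\widehat\mu(s)\le\frac{2A}{\log(j/2)}\,\exp\Big(4bj\,\frac{1-s}{1-r}\Big)\,\widehat\mu(r)\;} \tag{10}
$$

for all $0\le r<1$, all $\frac12\le s<1$ and all integers $j\ge3$.

**Doubling.** Take $j=3$ and $r=(1+s)/2$ in (10). This gives $\widehat\mu(s)\le5Ae^{24b}\,\widehat\mu(\frac{1+s}2)$ for $s\ge\frac12$. For $s<\frac12$, the ratio $\widehat\mu(s)/\widehat\mu(\frac{1+s}2)$ is at most $\widehat\mu(0)/\widehat\mu(\frac34)$. So (D) holds.

**Reverse doubling.** Take $s=1-(1-r)/j$ in (10), noting that $s\ge\frac23$. This gives

$$
\widehat\mu\Big(1-\frac{1-r}j\Big)\le\frac{2Ae^{4b}}{\log(j/2)}\,\widehat\mu(r),\qquad0\le r<1.
$$

For $j$ large enough the constant is less than $1$, so (R) holds with $L=j$. ∎

## 6. Completion of the proof

Section 4 shows that (i) implies (ii) and (iv), and Section 5 shows that (vi) implies (i). By part (a), (ii) is equivalent to (iii), and (iv) is equivalent to (v). It remains to derive (vi) from either (ii) or (iv).

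For $0<\rho<1$, the function $z\mapsto\ell(\rho z)$ lies in $\mathcal B_0$ and has Bloch norm at most $1$. Either hypothesis therefore gives

$$
\widehat\mu(|z|)\,|(D^\mu\ell)(\rho z)|\le C,
$$

with $C$ independent of $z$ and $\rho$. Letting $\rho\to1$ gives (vi). The theorem is proved. ∎

## 7. The companion result on $H^\infty$

The remaining result announced in [5], its Proposition 1, also has a short proof. It is independent of the theorem.

**Proposition.** *For every radial weight $\mu$, we have $\mathcal B^\mu\ne H^\infty$.*

*Proof.* Suppose $H^\infty\subset\mathcal B^\mu$. Each functional $f\mapsto\widehat\mu(|z|)D^\mu f(z)$ is bounded on $H^\infty$, since $|a_n|\le\|f\|_\infty$. By the uniform boundedness principle, their norms are at most some constant $C$. Testing on monomials shows that

$$
h_n(r):=\frac{\widehat\mu(r)\,r^n}{\mu_{2n+1}}\le C\qquad(n\ge0,\ 0\le r<1).
$$

Each $h_n(r)$ tends to $0$ as $r\to1$. Also $h_n\to0$ uniformly on compact subsets of $[0,1)$, because $\mu_{2n+1}^{1/n}\to1$.

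Start with $r_1=0$, and choose alternately $n_j$ large and $r_{j+1}$ close to $1$. This gives strictly increasing sequences such that $h_{n_j}\le2^{-j}$ outside $[r_j,r_{j+1})$. These intervals are disjoint, so $\sum_{j\ge1}h_{n_j}\le C+1$. Hence the unbounded function $\sum_{j\ge1}z^{n_j}$ belongs to $\mathcal B^\mu$. ∎
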